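\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\alg}{\emph{QuantumApprox}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\row}{\mathrm{row}}

\title{Palindrome Recognition in Unordered Streams:\\ An Exponential Quantum Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

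\begin{document}
\maketitle

\begin{abstract}
If a string of length $n$ is read from left to right, then $O(\log n)$ bits of memory suffice to find a palindrome whose length is within $\varepsilon n$ of the longest one. We study the same problem when the symbols arrive in an arbitrary order, each exactly once and together with its position.

We prove that every classical randomized one-pass algorithm then needs $n^{\Omega(1)}$ bits, even for binary strings and even if a polynomial approximation factor is allowed. In contrast, we give a quantum one-pass algorithm which achieves additive error $E$ in every order with $O((n/E)\log^3 n)$ qubits. This is optimal up to the logarithmic factors. For $E=\varepsilon n$ the two results show an unconditional exponential quantum advantage in space. The same separation holds for the longest common substring and for the longest repeated substring.

The lower bound applies to arbitrary algorithms. We show that every algorithm yields a family of linear fingerprints, although no position of the stream is ever written twice. We then rule out such a family by an argument about roots of unity.
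\end{abstract}

\section{Introduction}

A string is a \emph{palindrome} if it coincides with its reverse. The \emph{Longest Palindromic Substring Problem} asks for a longest palindrome among the substrings of an input string $S$ of length $n$. It is a basic problem of string processing, and its variant for reverse complements is used to locate hairpins in DNA and RNA. Berenbrink, Erg\"un, Mallmann-Trenn and Sadeqi Azer~\cite{BEMS} began its study in the streaming model. They showed that one pass and $O(\log n)$ words suffice for a $(1+\varepsilon)$-approximation.

Their algorithms depend on reading $S$ from left to right. Data which is cut into packets or gathered from several sources need not come in this order. In an \emph{unordered stream} every symbol arrives exactly once, labelled with its position, and the order is arbitrary. This may look like a mild change. Karp--Rabin fingerprints are linear, so $O(\log n)$ bits suffice in any order to test whether all of $S$ is a palindrome. However, the midpoint of a longest palindrome is unknown. The algorithm has to decide which fingerprints to compute before it knows which substrings it will have to compare.

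We show that this difficulty forces classical algorithms to use polynomial space, while it costs quantum algorithms only logarithmic factors. For additive error $\varepsilon n$, with a small constant $\varepsilon$, the resulting picture is as follows.

\begin{center}
\begin{tabular}{l|ll}
 & left to right & arbitrary order\\ \hline
classical & $O(\log n)$ bits~\cite{GMSU} & $n^{\Omega(1)}$ bits (Theorem~\ref{thm:lower})\\
quantum & $O(\log n)$ qubits (same algorithm) & $O(\log^3 n)$ qubits (Theorem~\ref{thm:quantum})
\end{tabular}
\end{center}

\medskip\noindent{\bf Related work}
Streaming algorithms for strings have been studied intensively since the pattern matching algorithm of Porat and Porat~\cite{PP}. For palindromes, the bounds of~\cite{BEMS} were sharpened by Gawrychowski, Merkurev, Shur and Uzna\'nski~\cite{GMSU}, who showed that $O(n/E)$ words suffice and $\Omega(n/E)$ bits are necessary for additive error $E$. Palindromes with mismatches are treated in~\cite{GSZ} and long repeats in~\cite{MS}. All these algorithms read the string from left to right.

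Less is known for other orders. Crouch and McGregor~\cite{CM} give linear sketches for periodicity and cyclic shifts. Andoni, Goldberger, McGregor and Porat~\cite{AGMP} give a sketch for cyclic shifts whose size depends on the number of divisors of $n$, and they show that this dependence is necessary for linear sketches which are homomorphic with respect to shifts. Their bound is the closest precedent of ours, which is polynomial and assumes nothing about the algorithm. Amarilli, Labb\'e and Paperman~\cite{ALP} study membership in regular languages when the letters arrive out of order.

Exponential quantum advantages in streaming were first shown for problems designed for this purpose~\cite{LeGall,GKKRW}. Kallaugher, Parekh and Voronova~\cite{KPV} found one for approximating the maximum directed cut. Recent examples concern Max-$k$SAT~\cite{WY} and problems about codes~\cite{BDJ}. Longest palindromes have been considered in the quantum query model~\cite{LS}, where the input can be read repeatedly. We are not aware of an earlier exponential quantum advantage in streaming for a standard string problem.

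Algorithms which tolerate long sequences of insertions and deletions can be replaced by linear sketches~\cite{LNW,HLY}. These results do not help here. Kallaugher and Price~\cite{KP} showed that the equivalence can fail for short streams and for binary streams, and an unordered stream contains no deletions at all.

\medskip\noindent{\bf Our results}
We write $\lmax$ for the length of a longest palindrome in $S$. Our first result is that a quantum algorithm attains the left-to-right tradeoff in every order, up to logarithmic factors.

\begin{theorem}[\alg]\label{thm:quantum}
For every $E\in[1,n]$, Algorithm \alg{} reports with probability at least $2/3$ a palindrome in $S$ of length at least $\lmax-E$. It makes one pass over an unordered stream and uses $O((n/E)\log^3 n)$ qubits. It applies $\log^{O(1)}n$ gates per symbol and $n^{O(1)}$ gates after the pass.
\end{theorem}

Our main result is that no classical algorithm comes close to this when $E$ is large.

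\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $n$. Every classical randomized one-pass algorithm for unordered streams needs at least $n^c$ bits to distinguish, with probability $2/3$, between the following two kinds of strings $S\in\{0,1\}^n$.
\begin{enumerate}
\item[(Y)] $S$ has a palindromic prefix of length at least $n/3$.
\item[(N)] No string of length at least $n^{1-c}$ occurs twice in $S$, or occurs both in $S$ and in its reverse.
\end{enumerate}
\end{theorem}

In case (N) we have $\lmax<n^{1-c}$. Hence the bound applies to additive error $n/4$ and to approximation factor $n^c/3$. Both theorems extend beyond palindromes.

\begin{corollary}\label{cor:separation}
Fix $\varepsilon\in(0,1/20]$. Consider estimating, with additive error $\varepsilon n$ and in one pass over an unordered stream, the length of the longest palindrome, of the longest repeated substring, or of the longest common substring of two strings. Each of these problems can be solved with $O(\log^3 n)$ qubits, and each requires $n^{\Omega(1)}$ classical bits.
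\end{corollary}

Two simple observations delimit these results. The first shows that Theorem~\ref{thm:quantum} is optimal up to logarithmic factors, and that there is no comparable quantum advantage in the left-to-right model.

\begin{observation}\label{obs:qlower}
For $1\le E\le n/10$ and an alphabet of seven symbols, every quantum one-pass algorithm which estimates $\lmax$ with additive error $E$ needs $\Omega(n/E)$ qubits, even if $S$ arrives from left to right.
\end{observation}

\begin{observation}\label{obs:cupper}
A classical one-pass algorithm can estimate $\lmax$ with additive error $E$ in an unordered stream using $O(n/\sqrt E)$ words.
\end{observation}

Thus for $E=\varepsilon n$ the classical exponent lies between $c$ and $1/2$. Our proof gives $c=10^{-6}$, and we have not tried to optimize it. The exact exponent remains open, as does the case of a uniformly random order. The corollary and the observations are proved in the appendix.

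\section{Model and Definitions}\label{sec:model}

The symbols of $S$ are nonnegative integers bounded by a polynomial in $n$. We write $S[i,j]$ for $S[i]\cdots S[j]$, $S^R$ for the reverse of $S$, and $[k]$ for $\{1,\dots,k\}$. The length of a palindrome is its total number of symbols. An estimate $\tilde\ell$ has \emph{additive error} $E$ if $\lmax-E\le\tilde\ell\le\lmax$. Throughout, $n$ is sufficiently large.

An \emph{unordered stream} for $S$ consists of the $n$ \emph{items} $(x,S[x])$, $x\in[n]$, in some order. The algorithm knows $n$. It has to succeed with probability $2/3$ for every fixed string and every fixed order.

A classical algorithm with $s$ bits has a state in $\{0,1\}^s$. Its next state is an arbitrary function of the current state, the item, the number of items read so far, and a random string which we call the \emph{coins}. The coins do not count towards the space. We extend the transition functions arbitrarily to all states and items, so the state is also defined after a sequence in which a position is repeated. A quantum algorithm applies to its memory an operation which depends on the current item. We count all its memory, classical or quantum.

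The Karp--Rabin fingerprint~\cite{KR} of a string $U$ is $\phi(U)=\sum_i U[i]z^{i-1}\bmod p$. Here $p=n^{O(1)}$ is a prime larger than $n^5$ and than all symbols, and $z$ is a uniformly random residue. Two different strings of the same length $O(n)$ collide with probability $O(n^{-4})$.

For a distribution $P$ on a finite set, $\sqrt P$ is the unit vector whose entries are the square roots of the probabilities. We measure information in nats, so a variable with $2^s$ values has entropy at most $s$. We use the standard inequalities
\begin{equation}\label{eq:distances}
\TV(P,Q)\le\|\sqrt P-\sqrt Q\|,\qquad
\|\sqrt P-\sqrt Q\|^2\le\KL(P\|Q),\qquad
\TV(P,Q)\le\sqrt{\KL(P\|Q)/2}
\end{equation}
between total variation distance, Euclidean distance and relative entropy.

Let $\TT=\mathbb R/\Z$. For $x\in\TT$ let $|x|$ be the distance from $x$ to the nearest integer, and let $e(x)=\exp(2\pi\mathrm i x)$. For a sequence $\theta$ indexed by $\Z$ we put $\|\theta\|_\infty=\sup_j|\theta(j)|$, and we define the \emph{shift} $T$ by $(T\theta)(j)=\theta(j-1)$. For a polynomial $P$, the sum of the absolute values of its coefficients is denoted by $\|P\|_1$. A \emph{signed sum} of given objects is a linear combination with coefficients in $\{-1,0,1\}$. It is \emph{nontrivial} if some coefficient is nonzero.

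\section{Algorithm \alg}\label{sec:quantum}

In this section we prove Theorem~\ref{thm:quantum}. The algorithms of~\cite{BEMS} store fingerprints at a few checkpoints. We replace each checkpoint by a superposition of many nearby checkpoints. After the pass, two such superpositions can be shifted against each other by any amount and compared by a swap test. Comparing fingerprints by a swap test is due to Buhrman, Cleve, Watrous and de Wolf~\cite{BCWW}, and shifting a quantum message before the test appears in the work of Gavinsky~\cite{Gavinsky}.

If $E<4$ we store the whole input. Otherwise let $H$ be the largest odd integer with $H\le E/4$. Let $X=SS^R$, and put $X[x]=0$ for $x\notin[2n]$. Every item of the stream reveals two symbols of $X$. Define
\[
F(a)=\phi(X[a,a+2H-1]),\qquad
\ket{\varphi_\beta}=\frac1{\sqrt{2H}}\sum_{a=\beta H}^{\beta H+2H-1}\ket a\ket{F(a)}
\quad\text{for }-1\le\beta\le\lfloor 2n/H\rfloor .
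\]
With probability $1-o(1)$ no two different strings $X[a,a+2H-1]$ have the same fingerprint. We assume this from now on. Set $\lambda=\lceil(160\ln n)^2\rceil$, $\eta=\lambda^{-1/2}$ and $\kappa=1/32$.

\medskip\noindent{\bf Memory invariants.}
A \emph{bank} consists, for every $\beta$, of $\lambda$ \emph{left} and $\lambda$ \emph{right} registers. The algorithm keeps $400$ banks. At all times each register with index $\beta$ is in the state $\ket{\varphi_\beta}$, computed with $0$ in place of every symbol that has not yet arrived.

\medskip\noindent{\bf Maintenance.}
When $X[x]$ is revealed, the algorithm applies to its registers the permutation
\[
\ket a\ket f\longmapsto
\begin{cases}
\ket a\ket{(f+X[x]z^{x-a})\bmod p}&\text{if }0\le x-a<2H,\\
\ket a\ket f&\text{otherwise.}
\end{cases}
\]
This is needed for only $O(1)$ values of $\beta$. The updates commute, so their order is irrelevant.

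\medskip\noindent{\bf Candidates and tests.}
A \emph{candidate} is a triple $(i,j,h)$ with $h\ge1$ such that $[i,i+hH-1]$ and $[j,j+hH-1]$ lie in $[2n]$. It is \emph{valid} if $X[i,i+hH-1]=X[j,j+hH-1]$. It is \emph{robust} if the equality persists when both substrings are extended by $H$ symbols on each side.

For $0\le g<h$ put $x=i+(g-1)H+1$ and $y=j+(g-1)H+1$. Within a bank, pair the $\lambda$ left registers of index $\lfloor x/H\rfloor$ with the $\lambda$ right registers of index $\lfloor y/H\rfloor$. On each pair let $\Pi$ be the projector onto the span of the vectors
\[
\ket{x+u,f}\ket{y+u',f'}-\ket{x+u',f'}\ket{y+u,f}\qquad(0\le u,u'<H,\ \ f,f'\text{ residues modulo }p).
\]
In this way a candidate defines $h\lambda$ projectors, which act on disjoint pairs of registers. Let
\[
\Lambda=\kappa\prod_\Pi(I-\eta\Pi),
\]
where the product ranges over these projectors. The \emph{weak test} of the candidate is the measurement with operators $\sqrt\Lambda$ (accept) and $\sqrt{I-\Lambda}$ (reject). To perform it, we coherently count the number $k$ of projectors that fire, rotate an extra qubit to amplitude $\sqrt{\kappa(1-\eta)^k}$, undo the counting, and measure that qubit. The \emph{strong test} measures all $h\lambda$ projectors and accepts if at most $3\lambda/32$ of them fire.

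\medskip\noindent{\bf Reporting.}
Let $\mathcal L$ be the list of all candidates which compare a substring of $S$ with its own mirror image in $S^R$, sorted by decreasing $h$. Such a candidate is valid exactly if the substring is a palindrome. The list is generated on the fly. After the pass the algorithm repeats the following steps $200$ times.
\begin{enumerate}
\item Take an unused bank. Apply to it the weak tests of the candidates of $\mathcal L$, in order, until one accepts.
\item If a candidate was accepted, apply its strong test to another unused bank, and keep the candidate if this test accepts as well.
\end{enumerate}
The algorithm reports the kept candidate which comes first in $\mathcal L$, or the empty string if none was kept.

\subsection{Analysis}

Let $p_g$ be the probability that a projector belonging to $g$ fires on an unused bank. We call $\sum_{g<h}p_g$ the \emph{weight} of the candidate.

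\begin{lemma}\label{lem:weight}
We have $p_g\le1/8$ for all $g$. A robust candidate has weight $0$, and an invalid candidate has weight at least $1/8$.
\end{lemma}
\begin{proof}
Let $\nu$ be the fraction of $u\in[0,H-1]$ with $F(x+u)=F(y+u)$. The left register has half of its squared norm on the positions $x,\dots,x+H-1$, and the right register has half of it on $y,\dots,y+H-1$. After subtracting $x$ and $y$ and normalizing, these two parts have inner product $\nu$. Since $\Pi$ projects onto the antisymmetric subspace, $p_g=\frac14\cdot\frac{1-\nu^2}2$.

Each interval $[x+u,x+u+2H-1]$ contains $[i+gH,i+(g+1)H-1]$ and is contained in $[i-H,i+(h+1)H-1]$. So a robust candidate has $\nu=1$ for every $g$, and an invalid one has $\nu=0$ for some $g$.
\end{proof}

Candidates which are valid but not robust have tests with an uncertain outcome, and such tests disturb the bank. Weak tests keep this disturbance proportional to the acceptance probability. This idea comes from the threshold search of B\u adescu and O'Donnell~\cite{BO}; we give a direct proof for our case. Call a candidate \emph{light} if its weight is at most $1/16$.

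\begin{lemma}\label{lem:search}
Suppose that $\mathcal L$ contains a robust candidate. With probability at least $1/64$, Step 1 accepts a light candidate which comes no later than the first robust one.
\end{lemma}
\begin{proof}
Let $\psi$ be the state of an unused bank. For a candidate $C$ let $\alpha_C=\ip\psi{\Lambda_C\psi}=\kappa\prod_g(1-\eta p_g)^\lambda$. For $p_g\le 1/8$ we have $1-2\eta p_g+\eta^2p_g\le(1-\eta p_g)^2(1+2\eta^2p_g)$. Therefore a light candidate satisfies
\[
\|\Lambda_C\psi\|=\kappa\prod_g(1-2\eta p_g+\eta^2p_g)^{\lambda/2}\le\alpha_C\exp\Big(\eta^2\lambda\sum_gp_g\Big)\le2\alpha_C .
\]
Any other candidate has $\alpha_C\le\exp(-\sqrt\lambda/16)\le n^{-10}$, and so $\|\Lambda_C\psi\|\le\sqrt{\alpha_C}\le n^{-5}$.

Let $C_0$ be the first candidate at which the running sum of $\alpha_C$ over the light candidates reaches $\kappa$. A robust candidate has $\alpha_C=\kappa$, so $C_0$ comes no later than the first robust one. Let $\psi_C$ be the unnormalized state after all tests before $C$ have rejected. The operators $\sqrt{I-\Lambda}$ are contractions, and $0\le1-\sqrt{1-v}\le v$ for $v\in[0,1]$. As there are at most $(2n)^3$ candidates, every $C$ up to and including $C_0$ satisfies
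\[
\|\psi_C-\psi\|\le\sum_{C'\text{ before }C}\|\Lambda_{C'}\psi\|\le2\kappa+8n^{-2}\le3\kappa .
\]
If $C$ is also light, then Step 1 stops at $C$ with probability
\[
\ip{\psi_C}{\Lambda_C\psi_C}\ge\alpha_C-2\|\Lambda_C\psi\|\,\|\psi_C-\psi\|\ge\alpha_C(1-12\kappa)\ge\alpha_C/2 .
\]
These probabilities add up to at least $\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
\emph{Correctness:} By Lemma~\ref{lem:weight} and the Chernoff bound, a strong test accepts a light candidate, and rejects an invalid one, with probability $1-e^{-\Omega(\lambda)}$. So the output is a palindrome with probability $1-o(1)$. If $\lmax<4H$, any palindrome is good enough. Otherwise, since $H$ is odd, there is an $h\ge1$ with $\lmax-4H<hH\le\lmax-2H$ and $hH\equiv\lmax\pmod 2$. The central $hH$ symbols of a longest palindrome give a robust candidate. By Lemma~\ref{lem:search}, the output has length at least $hH>\lmax-E$ except with probability $(63/64)^{200}+o(1)<1/10$.

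\emph{Space:} There are $O(\lambda n/H)$ registers of $O(\log n)$ qubits each. Reversible modular arithmetic and the tests need $O(\log^2n)$ further qubits.

\emph{Running time:} An item changes $O(\lambda)$ registers, each by a circuit of polylogarithmic size. The reporting consists of polynomially many tests of polynomial size. Performing the rotations with a small inverse polynomial error changes the success probability by $o(1)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The proof has three parts. In Section~\ref{sub:hard} we divide the positions into many short \emph{tracks} and hide one track in a long random stream. An algorithm with little memory cannot notice that the positions of this track are written many times, and it effectively adds up the values that are written there. In Section~\ref{sub:extract} we use this to extract, for many midpoints, a linear fingerprint which tests for symmetry about that midpoint. Since the memory is small, these fingerprints satisfy many linear relations. In Section~\ref{sub:structure} we show that the relations make one of the fingerprints blind to periodic errors which it has to detect.

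We use the parameters
\[
N=\lfloor n^{1/1300}\rfloor,\quad J=\Big\lfloor\frac n{2N}\Big\rfloor,\quad
B=N^{13},\quad B'=N^{16},\quad L=N(B+B'+1),\quad m=N^{180}.
\]
Let $c=10^{-6}$, so that $n^c\le N^{1/250}$. For a contradiction, we fix an algorithm which distinguishes (Y) from (N) with $s\le N^{1/250}$ bits.

\subsection{The hard distribution}\label{sub:hard}

\noindent{\bf Rows and tracks.}
All our strings have the form
\[
Z_1Z_1^R\;Z_2Z_2^R\cdots Z_NZ_N^R\;0^{n-2NJ},\qquad Z_j\in\{0,1\}^J .
\]
We call $Z_jZ_j^R$ \emph{row} $j$, and $Z_j[\rho]$ the \emph{cell} in row $j$ and \emph{track} $\rho$. To \emph{write} a cell means to stream the two items that belong to it.

The letter $t$ always denotes an integer with $N/2<t\le N$. A row $j$ is \emph{paired} if $j<t$ and $2j\ne t$; its \emph{mirror} is row $t-j$. All other rows are \emph{free}. If $Z_j=Z_{t-j}$ for all paired rows, then the first $t-1$ rows form a palindrome, and the string satisfies (Y). For $v\in\Z^N$ we put
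\[
\pi_tv=(v_j-v_{t-j})_{1\le j<t/2}.
\]

\noindent{\bf Periodic errors.}
Group the primes in $[N^{1/10},2N^{1/10}]$ into disjoint pairs $\{p,p'\}$, discarding at most one, and let $\cQ$ be the set of the products $q=pp'$. These \emph{periods} are pairwise coprime and at most $4N^{1/5}$, and $|\cQ|=\Theta(N^{1/10}/\log N)$. For $q=pp'\in\cQ$ let
\[
d_q=(1-T^p)(1-T^{p'})\mathbf 1_{q\Z}.
\]
This sequence is $1$ on the residues $0$ and $p+p'$ modulo $q$, is $-1$ on the residues $p$ and $p'$, and is $0$ elsewhere.

\medskip\noindent{\bf The random prefix.}
For $l\in[L]$ let $\row(l)\in[N]$ be congruent to $l$ modulo $N$. A \emph{type} is a set $Y\subseteq[L]$ which consists of one index, or of two indices with different rows. There are at most $L^2$ types. A \emph{window} is a list of $m$ independent uniform \emph{entries} from $[J]\times\{0,1\}$. It comes with an independent uniform \emph{slot} in $[m]$.

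\begin{definition}
A \emph{bundle} consists of $L$ windows with their slots, a uniform track $\rho$, a uniform type $Y$ and a uniform bit $b$, all independent. To \emph{plant} a bit $a$ in one of its windows means to replace the entry in the slot of that window by $(\rho,a)$. Unless we say otherwise, the bit $b$ is planted in the windows $l\in Y$, and nothing else is planted.

An \emph{epoch} consists of $m$ independent bundles. It is streamed as follows: for $l=1,\dots,L$, and within this for $i=1,\dots,m$, go through window $l$ of bundle $i$, and for each entry $(\rho',a)$ write the value $a$ to the cell in row $\row(l)$ and track $\rho'$. The \emph{prefix} consists of $m$ independent epochs, one after the other.
\end{definition}

The prefix does not depend on $t$. Once $t$ is given, we call a type \emph{hidden} if it is $\{l\}$ with $\row(l)$ free, or $\{l,l'\}$ with $\row(l)+\row(l')=t$. The bit $b$ of a bundle of hidden type is a \emph{hidden bit}. All other random data of the prefix is \emph{visible}. The point of this distinction is that the prefix can be completed to a string of kind (Y) without knowing the hidden bits.

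\medskip\noindent{\bf Writing one track many times.}
A \emph{seed} $\xi$ consists of the coins, uniform indices $k^*,i^*\in[m]$, and the epochs $1,\dots,k^*$. Bundle $i^*$ of epoch $k^*$ is the \emph{special} bundle. For $w\in\{0,1\}^L$, change the special bundle so that $w_l$ is planted in window $l$ for \emph{every} $l$, ignoring its type and its bit. Let $\sigma_\xi(w)$ be the state of the algorithm at the end of epoch $k^*$. This run writes each cell of one track $L/N$ times, so it is not a run on a legal stream. The map $\sigma_\xi$ does not depend on $t$.

We compare states by their effect on the rest of the prefix, using Hellinger distance as in~\cite{BJKS}. Start the algorithm in a state $\sigma$ at the end of epoch $k^*$, and run it on the random epochs $k^*+1,\dots,m$. Let $P_{t,\sigma}$ be the joint distribution of the visible data of these epochs and the final state. It depends only on $t$, $\sigma$, the coins and $k^*$. Define the unit vector
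\[
\Gamma_{t,\xi}(w)=\sqrt{P_{t,\sigma_\xi(w)}} .
\]
For a bit string $w$ whose length is a multiple of $N$, let $\overline w\in\Z^N$ be given by $\overline w_j=\sum_{l\equiv j\bmod N}w_l$. We show that $\Gamma_{t,\xi}(w)$ essentially depends only on $\pi_t\overline w$ (Lemma~\ref{lem:invariance}), and that it reacts to periodic errors (Lemma~\ref{lem:sensitive}). Both proofs use the fact that one planted entry is hard to notice.

\begin{lemma}\label{lem:needle}
Let $\Xi$ be a random variable which determines a random variable $x$ and a track $\rho$. Suppose that $(x,\rho)$ is within total variation distance $\zeta$ of a pair in which $\rho$ is uniform and independent of $x$. Draw a window $W$ and its slot independently of $\Xi$. Let $G_x$ be a function of the entries of $W$ which is determined by $x$ and takes at most $4^s$ values. Then, for either bit $a$, replacing the entry in the slot by $(\rho,a)$ changes the distribution of $(\Xi,G_x(W))$ by at most $\zeta+2\sqrt{s/m}$ in total variation.
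\end{lemma}
\begin{proof}
Let $g(x,\rho,a)\in[0,1]$ be the distance between the two distributions of $G_x(W)$ for fixed $x$, $\rho$ and $a$. We have to bound $\Ex\,g(x,\rho,a)$. Fix $x$. The entries are independent, so $\sum_iI(W_i;G_x(W))\le2s$. Hence, by~\eqref{eq:distances}, the pair $(W_i,G_x(W))$ with a uniform $i\in[m]$ is within distance $\sqrt{s/m}$ of an independent pair. This distance equals the average of $g(x,\rho,a)$ over a uniform entry $(\rho,a)$. Fixing $a$ costs a factor of at most $2$, and passing to the true distribution of $(x,\rho)$ adds at most $\zeta$.
\end{proof}

\begin{lemma}\label{lem:invariance}
For all $t$ and all $w,w'\in\{0,1\}^L$ with $\pi_t\overline w=\pi_t\overline{w'}$,
\[
\Ex_\xi\|\Gamma_{t,\xi}(w)-\Gamma_{t,\xi}(w')\|^2\le N^{-3}.
\]
\end{lemma}
\begin{proof}
Let $\xi'$ be obtained from $\xi$ by resampling all hidden bits of epoch $k^*$. We first prove the following claim. Let $Y$ be a hidden type, and suppose that $w$ and $w'$ agree outside $Y$ and that each of them is constant on $Y$. Then
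\begin{equation}\label{eq:move}
\Ex\|\Gamma_{t,\xi}(w)-\Gamma_{t,\xi'}(w')\|^2\le20L^3\sqrt{s/m}.
\end{equation}

\emph{Two ordinary runs.} Run the algorithm on the epochs of $\xi$ and on those of $\xi'$, without changing the special bundle. Let $\sigma$ and $\sigma'$ be the resulting states, and let $\Delta=\|\sqrt{P_{t,\sigma}}-\sqrt{P_{t,\sigma'}}\|^2\in[0,2]$. Write $V$ for the coins together with the visible data of the whole prefix, $\Omega_k$ for the hidden bits of epoch $k$, and $\sigma_{\rm end}$ for the state after the prefix. By the chain rule,
\[
\sum_{k=1}^mI(\Omega_k;\sigma_{\rm end}\mid V,\Omega_{<k})\le s .
\]
The visible data of later epochs is independent of the epochs up to $k$. So the $k$-th term equals $\Ex[\KL(P_{t,\sigma}\|\overline P)\mid k^*=k]$, where $\overline P$ is the average of $P_{t,\sigma}$ over the hidden bits of epoch $k$. Given everything else, $\sigma$ and $\sigma'$ are independent and identically distributed. With~\eqref{eq:distances} we get
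\[
\Ex\Delta\le2\,\Ex\big\|\sqrt{P_{t,\sigma}}-\sqrt{\overline P}\big\|^2\le2s/m .
\]
Let $\mathcal E$ be the event that the special bundle has type $Y$, and that its bits in $\xi$ and $\xi'$ are the values of $w$ and $w'$ on $Y$. Then $\Pr[\mathcal E]\ge1/(4L^2)$, and therefore $\Ex[\Delta\mid\mathcal E]\le8L^2s/m$.

\emph{The two runs know little about the special track.} Let $U_i$ consist of bundle $i$ of epoch $k^*$ in both $\xi$ and $\xi'$. The $U_i$ are independent and identically distributed. Let $\tau_{l,i}$ be the pair of states of the two runs just before window $l$ of bundle $i$. Given the coins and $k^*$, it is a function of $\tau_{l,1}$ and $U_{<i}$. Under this conditioning,
\[
\sum_{i=1}^mI(U_i;\tau_{l,i})\le\sum_{i=1}^mI(U_i;\tau_{l,1}\mid U_{<i})\le2s .
\]
Let $x_l$ consist of the coins, $k^*$, $i^*$ and $\tau_{l,i^*}$. It follows that $I(U_{i^*};x_l)\le2s/m$, so $(x_l,U_{i^*})$ is within distance $\sqrt{s/m}$ of an independent pair. The event $\mathcal E$ depends only on $U_{i^*}$ and is independent of the track $\rho^*$ of the special bundle. Conditioned on $\mathcal E$, the pair $(x_l,\rho^*)$ is thus within distance $\zeta=4L^2\sqrt{s/m}$ of a pair in which $\rho^*$ is uniform and independent of $x_l$.

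\emph{Planting the other bits.} Condition on $\mathcal E$. For the indices $l\notin Y$, in \emph{decreasing} order, plant $w_l=w'_l$ in window $l$ of the special bundle in both runs. When we treat $l$, nothing before this window has been changed. Its entries are uniform and the same in both runs. We may therefore apply Lemma~\ref{lem:needle} with $x=x_l$, with $G_x$ the pair of states after the window, and with $\Xi$ all random data apart from this window and its slot. The value of $\Delta$ is determined by $(\Xi,G_x(W))$, so its expectation changes by at most $2(\zeta+2\sqrt{s/m})\le12L^2\sqrt{s/m}$. After at most $L$ such steps the two runs end in $\sigma_\xi(w)$ and $\sigma_{\xi'}(w')$. This proves~\eqref{eq:move}.

\emph{Chaining.} A \emph{move} chooses a hidden type $Y$ on which $w$ is constant and flips the bits in $Y$. If $w'$ arises from $w$ by a move, then we apply~\eqref{eq:move} to $(w,w')$ and to $(w',w')$. The triangle inequality gives $\Ex\|\Gamma_{t,\xi}(w)-\Gamma_{t,\xi}(w')\|^2\le80L^3\sqrt{s/m}$.

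Finally, any $w$ and $w'$ with $\pi_t\overline w=\pi_t\overline{w'}$ are connected by at most $3L$ moves. Indeed, a bit in a free row can be flipped by itself. For two mirror rows $j<t-j$, complement the bits of row $t-j$. Then $w$ and $w'$ have the same number of ones in these two rows, and a move exchanges a bit of one row with a different bit of the other. An exchange within one row is a product of three exchanges between the rows. By the triangle inequality the expectation in the lemma is at most $(3L)^2\cdot80L^3\sqrt{s/m}$. This is $O(N^{-4})$, because $L\le2N^{17}$ and $\sqrt{s/m}\le N^{-89}$.
\end{proof}

\begin{lemma}\label{lem:sensitive}
For all $t$ and all $q\in\cQ$ there are $y,y'\in\{0,1\}^N$ such that $y'-y$ is the restriction to $[N]$ of a shift of $d_q$, and such that every $v\in\{0,1\}^{L-N}$ satisfies
\[
\Ex_\xi\|\Gamma_{t,\xi}(vy)-\Gamma_{t,\xi}(vy')\|^2\ge1/10 .
\]
\end{lemma}
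\begin{proof}
Choose a shift $d$ of $d_q$ such that no two points of its support, equal or not, add up to $t$ modulo $q$. Since $q$ is odd, this excludes at most $16$ of the $q$ shifts. Let $y_j=1$ if $d(j)=-1$, or if $j$ is paired and $d(t-j)=-1$. Let $y_j=0$ otherwise, and let $y'_j=y_j+d(j)$. Then $y'\in\{0,1\}^N$, and $y_j=y_{t-j}$ for all paired rows. On the other hand, $y'_j\ne y'_{t-j}$ for every $j\in[t-1]$ in the support of $d$.

Consider two runs on the whole prefix in which the special bundle has planted bits only in its last $N$ windows. These bits are $y$ in the first run and $y'$ in the second. We complete both runs to legal streams.

\emph{The completion.} The prefix samples $O(m^3L)=O(N^{557})$ tracks out of $J\ge N^{1298}$. With probability $1-o(1)$ they are all different, and we assume this. Then no cell is written twice. The special track is written completely, and in the first run any two written cells which mirror each other are equal. We write the remaining cells in a fixed order, followed by the trailing zeros. A cell whose mirror cell occurs in the prefix receives the value of that cell. All other cells receive fair bits, which are independent except that mirror cells receive the same bit. The completion is the same in both runs. It does not use any hidden bit, since a hidden bit is written either in a free row or in two mirror cells.

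The first run is thus completed to a string of kind (Y). We claim that the second run is completed to a string $S'$ of kind (N) with probability $1-o(1)$.

\emph{The string $S'$.} Let $g$ be a reflection $x\mapsto a-x$, or a translation $x\mapsto x+a$ with $a\ne0$. Let $I$ be an interval of length $2J(q+1)$ such that $I$ and $g(I)$ lie in $[2NJ]$. It contains $q$ consecutive complete rows. We show that $S'[x]\ne S'[g(x)]$ for some $x\in I$. If $g$ is the reflection which reverses the first $t-1$ rows, then $I$ lies within these rows. One of its complete rows is in the support of $d$, and the special track provides a mismatch.

For every other $g$ there is a row in $I$ such that all but at most one of the positions $x$ in its first half have the following property: the cells of $x$ and $g(x)$ are different and do not mirror each other. To see this, note that track $\rho$ consists of the positions congruent to $\rho$ or $1-\rho$ modulo $2J$. If $g$ does not map rows onto rows, then at most one position in the first half of any row stays in its track. If $g$ maps rows onto rows, then it acts on them as $j\mapsto t'-j$ with $t'\ne t$, or as $j\mapsto j+j_0$ with $j_0\ne0$. At most one row $j$ is then mapped to $j$ or to $t-j$, and we choose another one.

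Discard those $x$ for which $x$ or $g(x)$ lies in a track used by the prefix. There remain $J-o(J)$ comparisons, each between two different independent fair bits. Every such bit occupies at most four positions, so $\Omega(J)$ of the comparisons involve disjoint pairs of bits. They all succeed with probability $2^{-\Omega(J)}$. We take a union bound over the $O(n^2)$ choices of $g$ and $I$. Allowing for the fewer than $2N$ trailing zeros, every string which occurs twice in $S'$, or in both $S'$ and its reverse, has length at most $2J(q+1)+4N=O(nN^{-4/5})<n^{1-c}$. This proves the claim.

\emph{Conclusion.} The two streams are independent of the coins. So the probabilities that the algorithm answers (Y) on them differ by at least $1/3-o(1)$. Let $\sigma$ and $\sigma'$ be the states of the two runs after epoch $k^*$. Given the seed, the answer is in both runs the same randomized function of the visible data of the later epochs and the state after the prefix. Hence $\Ex\,\TV(P_{t,\sigma},P_{t,\sigma'})\ge1/3-o(1)$, and~\eqref{eq:distances} gives
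\[
\Ex\big\|\sqrt{P_{t,\sigma}}-\sqrt{P_{t,\sigma'}}\big\|^2\ge1/9-o(1).
\]
Now plant $v_l$ in window $l$ of the special bundle in both runs, for $l=L-N,\dots,1$. When we treat $l$, the special track has not been planted in any earlier window, so Lemma~\ref{lem:needle} applies with $\zeta=0$. In total the expectation changes by at most $4L\sqrt{s/m}=o(1)$.
\end{proof}

\subsection{From algorithms to linear fingerprints}\label{sub:extract}

We now pass to the Fourier transform of $\Gamma_{t,\xi}$. Its frequencies are fingerprints of the following kind.

\begin{definition}
A \emph{linear fingerprint} is a sequence $\theta:\Z\to\TT$ with finite support. Its value on an integer sequence $v$ is $\ip\theta v=\sum_j\theta(j)v(j)\in\TT$. It is \emph{$t$-antisymmetric} if its support lies in $[t-1]$ and $\theta(t-j)=-\theta(j)$ for all $j$. It \emph{detects} a period $q\in\cQ$ if $|\ip\theta{T^jd_q}|\ge1/100$ for some $j$.
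\end{definition}

This notion includes Karp--Rabin fingerprints, after division by their modulus, as well as real linear measurements. Put $r=s+2$ and $\gamma=N^{-6}$.

\begin{lemma}\label{lem:extract}
There are a set $\cT\subseteq[N]$ with $|\cT|\ge N/400$ and $t$-antisymmetric linear fingerprints $\theta_t$, $t\in\cT$, with the following properties.
\begin{enumerate}
\item[(a)] Every $\theta_t$ detects at least $|\cQ|/100$ periods.
\item[(b)] Any $r$ of the $\theta_t$ have a nontrivial signed sum $\theta$ with $\|\theta\|_\infty\le\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We split $w\in\{0,1\}^L$ into three parts of lengths $NB$, $NB'$ and $N$. Fix $t$, let $N_t$ be the number of coordinates of $\pi_t$, and let $\mathcal B=[B']^{N_t}$. For $z\in\mathcal B$ fix a string $v_z\in\{0,1\}^{NB'}$ with $\pi_t\overline{v_z}=z$. For $u\in\{0,1\}^{NB}$ and $y\in\{0,1\}^N$ define a vector-valued function on $\Z^{N_t}$ by
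\[
f_{u,y}(z)=|\mathcal B|^{-1/2}\,\Gamma_{t,\xi}(u\,v_z\,y)\ \text{ for }z\in\mathcal B,\qquad f_{u,y}(z)=0\ \text{ otherwise}.
\]
It has $\ell^2$-norm $1$. Let $f=f_{0,0}$. The entries of $a=\pi_t(\overline u+\overline y)$ are at most $B+1$ in absolute value. We apply Lemma~\ref{lem:invariance} to those $z$ for which both $z$ and $z+a$ lie in $\mathcal B$. There are at most $2N(B+1)|\mathcal B|/B'$ points for which exactly one of them does. Hence, for all fixed $u$ and $y$,
\begin{equation}\label{eq:translate}
\Ex_\xi\big\|f_{u,y}-f(\,\cdot+\pi_t(\overline u+\overline y))\big\|^2\le N^{-3}+2N(B+1)/B'=O(N^{-2}).
\end{equation}

Let $\widehat f(\vartheta)=\sum_zf(z)e(-\ip\vartheta z)$. By Plancherel's theorem, $\|\widehat f(\vartheta)\|^2$ is a probability density on $\TT^{N_t}$. Draw $\vartheta$ from it. Put $\theta(j)=\vartheta_j$ and $\theta(t-j)=-\vartheta_j$ for $1\le j<t/2$, and put $\theta=0$ elsewhere. This defines a distribution $\mu_{t,\xi}$ on $t$-antisymmetric linear fingerprints such that, for all $a,a'\in\Z^N$,
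\begin{equation}\label{eq:plancherel}
\|f(\,\cdot+\pi_ta)-f(\,\cdot+\pi_ta')\|^2=\Ex_{\theta\sim\mu_{t,\xi}}\big|e(\ip\theta a)-e(\ip\theta{a'})\big|^2 .
\end{equation}

\emph{Detecting periods.} Let $y,y'$ be given by Lemma~\ref{lem:sensitive} for $t$ and $q$. Then $\Ex_\xi\|f_{0,y}-f_{0,y'}\|^2\ge1/10$. By~\eqref{eq:translate} and~\eqref{eq:plancherel}, the quantity $|e(\ip\theta{y'-y})-1|^2$ has expectation at least $1/11$ over $\xi$ and $\theta$. It is always at most $4$, and it is at most $(2\pi/100)^2$ if $\theta$ does not detect $q$. So $\theta$ detects $q$ with probability at least $1/50$. As this holds for every $q$, with probability at least $1/100$ the fingerprint $\theta$ detects at least $|\cQ|/100$ periods.

\emph{The memory determines the fingerprint.} Let $A_\xi(u)$ be the state of the algorithm directly after window $NB$ of the special bundle, in a run where $w$ begins with $u$. This function has at most $2^s$ values and does not depend on $t$. Let $u$ be uniform, and let $u'$ be uniform among the strings with $A_\xi(u')=A_\xi(u)$. Define
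\[
\|\theta\|_\xi=\Big(\Ex_{u,u'}\big|e(\ip\theta{\overline u})-e(\ip\theta{\overline{u'}})\big|^2\Big)^{1/2}.
\]
We have $f_{u,0}=f_{u',0}$, and each of $u$ and $u'$ is by itself uniform and independent of $\xi$. So~\eqref{eq:translate} and~\eqref{eq:plancherel} give $\Ex_\xi\Ex_{\theta\sim\mu_{t,\xi}}\|\theta\|_\xi^2=O(N^{-2})$. By Markov's inequality, $\|\theta\|_\xi^2\le1/N$ except with probability $O(1/N)$.

Thus, for every $t$, with probability at least $1/200$ over $\xi$ there is a $t$-antisymmetric $\theta_t$ which satisfies (a) and $\|\theta_t\|_\xi^2\le1/N$. By averaging, a single seed $\xi$ has this property for a set $\cT$ of at least $N/400$ values of $t$. We fix this seed.

\emph{Relations.} The proof of (b) is in the spirit of Chang's lemma~\cite{Chang}. Suppose that $r$ of the $\theta_t$ violate (b). Then any two of their $2^r$ subset sums differ by more than $\gamma$ in some coordinate. For a subset sum $\theta$ let $\chi_\theta(u)=e(\ip\theta{\overline u})$. This is a unit vector in the space $L^2$ of the uniform distribution of $u$. Every coordinate of $\overline u$ is a sum of $B$ independent fair bits, so different subset sums satisfy
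\[
|\ip{\chi_\theta}{\chi_{\theta'}}|\le\cos(\pi\gamma)^B\le\exp(-B\gamma^2)=\exp(-N)\le2^{-r}.
\]
The Gram matrix of the $\chi_\theta$ therefore has norm at most $2$. Let $\Pi$ be the conditional expectation given $A_\xi(u)$. It is an orthogonal projector of rank at most $2^s$, and hence $\sum_\theta\|\Pi\chi_\theta\|^2\le2\cdot2^s$. On the other hand, $\|\cdot\|_\xi$ is subadditive, so
\[
\|\Pi\chi_\theta\|^2=1-\tfrac12\|\theta\|_\xi^2\ge1-\frac{r^2}{2N}>\frac12
\]
for each of the $2^r=4\cdot2^s$ subset sums. This is a contradiction.
\end{proof}

\subsection{Structural Properties}\label{sub:structure}

It remains to show that the family in Lemma~\ref{lem:extract} cannot exist. From here on the algorithm plays no role. Put $K=\lfloor N^{1/100}\rfloor$.

\begin{definition}
A linear fingerprint $\theta$ with support in $[N]$ is \emph{compressible} if the following holds. Any $K$ integer polynomials $F_1,\dots,F_K$ of degree less than $N$ with $\sum_i\|F_i\|_1\le N$ have a nontrivial signed sum $P$ with $\|P(T)\theta\|_\infty\le N^{-4}$.
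\end{definition}

Property (b) gives relations among the fingerprints for different midpoints. The next lemma turns them into relations among the shifts of a single fingerprint. The random choice in its proof is a linear analogue of conditioning on a few random coordinates in order to remove correlations~\cite{RT}.

\begin{lemma}\label{lem:compress}
One of the fingerprints $\theta_t$ of Lemma~\ref{lem:extract} is compressible.
\end{lemma}
\begin{proof}
Say that $\cU\subseteq\cT$ \emph{spans} $t$ if $\theta_t$ is within $\gamma$, in $\|\cdot\|_\infty$, of a signed sum of fewer than $r$ fingerprints $\theta_{t'}$ with $t'\in\cU$. A \emph{basis} of $\cU$ is a maximal subset whose fingerprints have no nontrivial signed sum of norm at most $\gamma$. By (b), a basis has fewer than $r$ elements. By maximality, it spans every element of $\cU$.

Let $\cU$ contain each element of $\cT$ independently with probability $\alpha=2r/|\cT|$. An element $t\in\cU$ which is not spanned by $\cU\setminus\{t\}$ belongs to every basis of $\cU$. Therefore
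\[
\alpha\sum_{t\in\cT}\Pr[\,\cU\setminus\{t\}\text{ does not span }t\,]\le r .
\]
So there is a $t^*$ which is spanned by $\cU$ with probability at least $1/2$. We show that $\theta=\theta_{t^*}$ is compressible.

Let $\cZ$ be the union of $\lceil\log_2(8N)\rceil$ independent subsets of $[2N]$, each of which contains every element independently with probability $\alpha$. For a fixed $j\in[0,N-1]$, the set $\{t\in\cT:j+t\in\cZ\}$ is a union of that many independent copies of $\cU$. It fails to span $t^*$ with probability at most $1/(8N)$. By a union bound and Markov's inequality we can fix $\cZ$ such that $|\cZ|=O(r\log N)$ and these sets span $t^*$ for all $j$.

Now we use the antisymmetry. Let $\check\theta_t(j)=-\theta_t(-j)$. Then
\[
\theta_t=T^t\check\theta_t .
\]
The map $\theta_t\mapsto\check\theta_t$ preserves signed sums and norms. Applying it to a basis of $\cT$, we obtain fewer than $r$ sequences $\beta_1,\beta_2,\dots$ such that every $\check\theta_t$ is within $\gamma$ of a signed sum of them.

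Let $0\le j<N$. By the choice of $\cZ$, the sequence $T^j\theta$ is within $\gamma$ of a signed sum of fewer than $r$ sequences $T^j\theta_t=T^{j+t}\check\theta_t$ with $j+t\in\cZ$. Consequently there are coefficients $v_j(i,l)\in\{-1,0,1\}$ with
\[
\Big\|T^j\theta-\sum_{i\in\cZ}\sum_lv_j(i,l)\,T^i\beta_l\Big\|_\infty\le(r+1)\gamma .
\]
The vectors $v_j$ have dimension $D\le r|\cZ|=O(r^2\log N)$.

To a polynomial $\sum_ja_jz^j$ of degree less than $N$ assign the vector $\sum_ja_jv_j$. The $2^K$ subset sums of $F_1,\dots,F_K$ are assigned integer vectors in $[-N,N]^D$. Since $r^2=O(N^{1/125})$, we have $2^K>(2N+1)^D$. So two subsets are assigned the same vector. Their difference is a nontrivial signed sum $P$ which is assigned the zero vector, and $\|P(T)\theta\|_\infty\le\|P\|_1(r+1)\gamma\le N^{-4}$.
\end{proof}

We also need a weak quantitative form of Kronecker's theorem. The argument is due to Dobrowolski~\cite{Dobrowolski}; we include it for completeness.

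\begin{lemma}\label{lem:kronecker}
Let $g\in\Z[z]$ be monic and irreducible of degree at most $K$, and let $h=8K^2$. If all complex roots $\omega$ of $g$ satisfy $|\omega|^h<2$, then $g=z$ or $g$ divides $z^k-1$ for some $1\le k\le2K^2$.
\end{lemma}
\begin{proof}
The power sums $a_i=\sum_\omega\omega^i$ are integers, and $|a_i|\le2K$ for $1\le i\le h$. Choose a prime $\ell$ with $4K<\ell\le8K$. We have $a_{i\ell}\equiv a_i^\ell\equiv a_i\pmod\ell$, and so $a_{i\ell}=a_i$ for $1\le i\le K$. By Newton's identities, $\omega\mapsto\omega^\ell$ permutes the roots of $g$. Hence every nonzero root is a root of unity. The $k$-th cyclotomic polynomial has degree at least $\sqrt{k/2}$, which gives the bound on $k$.
\end{proof}

\begin{lemma}\label{lem:blind}
A compressible linear fingerprint detects only $O(K^5)$ periods.
\end{lemma}
\begin{proof}
Let $\theta$ be compressible and let $h=8K^2$. We apply the definition to the monomials $1,z,\dots,z^{K-1}$ and to the monomials $1,z^h,\dots,z^{h(K-1)}$. We obtain nonzero polynomials $P_1$ and $P_2$ with $\|P_i(T)\theta\|_\infty\le N^{-4}$. Their coefficients lie in $\{-1,0,1\}$. By Cauchy's bound, the complex roots of $P_1$ satisfy $|\omega|<2$, and those of $P_2$ satisfy $|\omega|^h<2$.

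For $q=pp'\in\cQ$ put
\[
C_q=\frac{z^q-1}{z^p-1},\qquad C'_q=\frac{z^q-1}{z^{p'}-1}.
\]
Call $q$ \emph{exceptional} if $P_1$, $P_2$, $C_q$ and $C'_q$ generate a proper ideal of $\Z[z]$.

\emph{There are $O(K^5)$ exceptional periods.} Let $q$ be exceptional. The quotient of $\Z[z]$ by a maximal ideal is a finite field, so the four polynomials have a common root $\omega$ in a field of some prime characteristic $\ell$. We have $\omega^q=1$. Also $\omega\ne1$, because $C_q(1)=p'$ and $C'_q(1)=p$ are coprime. So the order of $\omega$ is $p$, $p'$ or $q$. It exceeds $2K^2$, and it determines $q$.

The element $\omega$ is a root of a monic irreducible factor $g\in\Z[z]$ of $P_1$. Because of the order of $\omega$, Lemma~\ref{lem:kronecker} shows that $g$ does not divide $P_2$. So the resultant of $g$ and $P_2$ is a nonzero multiple of $\ell$. At each complex root of $P_1$ we have $|P_2|\le K2^{hK}$. The product of these resultants, over all irreducible factors $g$ of $P_1$ which do not divide $P_2$, is thus a nonzero integer of absolute value at most $(K2^{hK})^K$. This leaves $O(K^4)$ possibilities for $\ell$. For each of them, $P_1$ has fewer than $K$ roots in the algebraic closure of $\mathbb F_\ell$. The bound follows.

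\emph{Fewer than $K$ other periods are detected.} Suppose that $\theta$ detects $K$ periods which are not exceptional. Let $M=\lceil\sqrt N\rceil$, and for each of these periods $q$ let $F_q=\sum_{i=0}^{M-1}z^{iq}$. Compressibility gives a nontrivial signed sum $P_3$ of the $F_q$ with $\|P_3(T)\theta\|_\infty\le N^{-4}$. Fix a period $q$ whose coefficient in $P_3$ is nonzero, and consider the $q$-periodic sequence
\[
\psi(j)=\ip\theta{T^jd_q}\in\TT .
\]
For every integer polynomial $P$ we have $(P(T)\psi)(j)=\ip{P(T)\theta}{T^jd_q}$. The sequences $P_i(T)\theta$ have support in $[2N]$, so
\begin{equation}\label{eq:small}
\|P_i(T)\psi\|_\infty\le\delta:=2N^{-3}\qquad(i=1,2,3).
\end{equation}
On $q$-periodic sequences, $C_q(T)$ and $C'_q(T)$ sum over all shifts by multiples of $p$ and of $p'$, respectively. Both sums annihilate $d_q$. Hence $C_q(T)\psi=C'_q(T)\psi=0$, and in particular $\psi$ sums to zero over a period.

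For a period $q'\ne q$, any $q$ consecutive terms of $F_{q'}(T)$ add up to the sum over a full period, which annihilates $\psi$. Moreover $F_q(T)\psi=M\psi$. Therefore $P_3(T)\psi=G(T)\psi$ for an integer polynomial $G=\pm M+G_0$ with $\|G_0\|_1\le Kq\le M-1$. Every \emph{real} $q$-periodic sequence $x$ then satisfies
\begin{equation}\label{eq:dominant}
\|x\|_\infty\le\|G(T)x\|_\infty\le N\|x\|_\infty .
\end{equation}
In particular $G(T)$ is invertible on these sequences. Represent $G(T)\psi$ by a real $q$-periodic sequence with entries in $[-\delta,\delta]$, apply the inverse, and subtract the result from $\psi$. We obtain a $q$-periodic $\psi':\Z\to\TT$ with
\[
\|\psi-\psi'\|_\infty\le\delta\qquad\text{and}\qquad G(T)\psi'=0 .
\]

Let $P$ be one of $P_1,P_2,C_q,C'_q$. By~\eqref{eq:small} and $\|P\|_1\le N$, the sequence $P(T)\psi'$ has a real $q$-periodic representative $x$ with $\|x\|_\infty\le2N\delta$. Since $G(T)P(T)\psi'=0$ in $\TT$, the entries of $G(T)x$ are integers. By~\eqref{eq:dominant} they are at most $2N^2\delta<1$ in absolute value. So $G(T)x=0$, and hence $x=0$.

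Thus all four polynomials annihilate $\psi'$ exactly. As $q$ is not exceptional, they generate the unit ideal, and $\psi'=0$. It follows that $\|\psi\|_\infty\le\delta<1/100$. This contradicts the assumption that $\theta$ detects $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm distinguishes (Y) from (N) with fewer than $n^c\le N^{1/250}$ bits. By Lemmas~\ref{lem:extract} and~\ref{lem:compress}, there is a compressible linear fingerprint which detects at least $|\cQ|/100=\Omega(N^{1/10}/\log N)$ periods. By Lemma~\ref{lem:blind}, it detects only $O(K^5)=O(N^{1/20})$ periods. For large $n$ this is a contradiction.
\end{proof}

\appendix
\section*{Appendix}

\section{Variants of Algorithm \alg}

Lemmas~\ref{lem:weight} and~\ref{lem:search} hold for every string $X$ of length at most $2n$ and for every list of candidates. Changing $X$ and the list gives algorithms for other problems.

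\begin{proof}[Proof of Corollary~\ref{cor:separation}]
For palindromes the statement follows from Theorems~\ref{thm:quantum} and~\ref{thm:lower}.

\emph{Upper bounds:} For the longest repeated substring take $X=S$ and all candidates with $i\ne j$. For the longest common substring of two strings $S_1,S_2$ of length $n$, take $X=S_1S_2$ and all candidates with the first substring in $S_1$ and the second in $S_2$. Sort the list by decreasing $h$. An optimal solution of length $\ell\ge4H$ contains a robust candidate of length more than $\ell-3H$, so the proof of Theorem~\ref{thm:quantum} applies.

\emph{Lower bounds:} By passing on every symbol twice, an unordered stream for $S$ yields one for the pair $(S,S^R)$ and one for the string $SS^R$. In case (Y), the pair has a common substring of length at least $n/3$, and this is also a repeated substring of $SS^R$. In case (N), every common substring of the pair is shorter than $n^{1-c}$. For a repeated substring of $SS^R$, cut both occurrences at the offsets where one of them crosses the middle. Each of the at most three pieces is repeated within $S$, is repeated within $S^R$, or is common to both. So the total length is less than $3n^{1-c}$. Additive error $\varepsilon\cdot2n$ therefore suffices to distinguish (Y) from (N).
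\end{proof}

For complementary palindromes with respect to an involution of the alphabet, we replace $S^R$ in $X$ by the reverse complement of $S$; nothing else changes. Furthermore, the maintenance step is additive in the symbols. Hence \alg{} also works if the stream contains substitutions which name the old and the new symbol.

\section{Proofs of the Observations}

\begin{proof}[Proof of Observation~\ref{obs:qlower}]
We combine padding, as in~\cite{BEMS,GMSU}, with the entropy argument of Nayak~\cite{Nayak}. Assume that $n$ is even; otherwise append a seventh symbol. Let $G=\lceil E\rceil+3$ and $k=\lfloor(n/2-2)/G\rfloor=\Omega(n/E)$. For a uniform $a\in\{3,4\}^k$, define a string $U$ of length $n/2$ by $U[iG]=a_i$ for $i\in[k]$ and by $U[x]=x\bmod3$ at all other positions. Let $M$ be the memory of the algorithm after reading $U$.

Given $i$ and $a_{i+1},\dots,a_k$, let $U'$ be obtained from $U$ by replacing $a_i$ by $3$ and each of $a_1,\dots,a_{i-1}$ by $5$. Continue the stream with the reverse of $U'$. In the resulting string, two positions at distance one or two carry different symbols, unless they are the two middle positions. So every palindrome of length at least two is centered in the middle. We get $\lmax=n-2iG$ if $a_i=4$, and $\lmax=n-2(i-1)G$ if $a_i=3$. The estimate thus reveals $a_i$ with probability $2/3$. By Holevo's bound and Fano's inequality, $I(a_i;M\mid a_{i+1},\dots,a_k)=\Omega(1)$. By the chain rule these terms add up to $I(a;M)$, which is at most the number of qubits.
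\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:cupper}]
We use a difference cover, as in~\cite{BK}. Assume $E\ge4$, and let $g=\lfloor\sqrt{E/4}\rfloor$ and $H=g^2$. Call a position $x$ of $X=SS^R$ a checkpoint if $x\bmod H$ is less than $g$ or is a multiple of $g$. For each of the $O(n/g)$ checkpoints we maintain $\phi(X[1,x])$, which is possible in any order. Every residue modulo $H$ has the form $bg-a$ with $0\le a<g$. So for any two positions there is a common offset less than $H$ which moves both to checkpoints, and further offsets by multiples of $H$ do the same. Any two substrings of equal length can therefore be compared after removing fewer than $H$ symbols from each end.

After the pass, we compare in this way every substring of $S$ of length at least $4H$ with its mirror image in $S^R$. With high probability no fingerprints collide. Then every palindrome passes its comparison, and every substring which passes becomes a palindrome when $H$ symbols are removed from each end. We report the greatest passing length minus $2H$, or $0$ if no substring passes. The error is at most $4H\le E$.
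\end{proof}

\end{document}
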